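\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title{Exact exponents and failure of the sphere packing bound for cost constrained channels with feedback via R\'enyi divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
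This paper settles whether the sphere packing bound holds for discrete memoryless channels with feedback when every transmitted sequence must obey a cost constraint. The bound is known to hold with feedback and no constraint, with a constraint and no feedback, and with both for the Gaussian channel. We show that it is false in general. Feedback can multiply the error exponent by an arbitrarily large factor, even above the critical rate and for channels with strictly positive transition probabilities. We also find the correct bound, in which the constant parameter of the sphere packing formula is replaced by a nonnegative martingale. For every channel, and at every rate with at most one exception, this formula is the exact exponent for decoding with slowly growing lists. It is also exact for ordinary decoding whenever two inputs cannot be confused. Finally, we give conditions under which the classical bound survives. These determine the reliability function near capacity for all positive channels with linearly independent rows. The converse rests on robust R\'enyi bounds that hold uniformly over predictable perturbations of a reference model.
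\end{abstract}

\section{Introduction}

The probability of a rare event under one model can be bounded by its probability under another, at a price measured by R\'enyi divergence \cite{ACD}. Atar, Budhiraja, Dupuis and Wu \cite{ABDW} applied these \emph{robust R\'enyi bounds} (RRB) to queueing. Their key observation is that the divergence between two processes is controlled by a pathwise bound on the accumulated divergence between their conditional intensities. One estimate for a tractable reference model therefore covers every predictable perturbation within a given budget, however it depends on the past. We apply this idea to channel coding with feedback, where the dependence on the past is chosen by an arbitrary encoder.

For a discrete memoryless channel (DMC) without feedback, the sphere packing exponent bounds the rate at which the error probability of block codes can decay \cite{SGB,CK}. It is exact above the critical rate, and at all rates if the decoder may output a long list. All of this remains true under a constraint on the cost of the input. Shannon conjectured that the bound also holds with noiseless feedback (see \cite{Sav}), which means that feedback cannot improve the exponent above the critical rate.

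For unconstrained inputs the conjecture is now a theorem. In \cite{Dob} it was proved for symmetric channels, and in \cite{Har} a weaker bound was obtained for all DMCs. Arguments for the general case were proposed in \cite{Aug,She}, restricted classes of encoders were treated in \cite{Pal}, and complete proofs were given by Nakibo\u{g}lu \cite{Nak1,Nak2}.

With both feedback and a cost constraint, much less is known. If only the expected cost is constrained, the encoder can overspend on rare events, and large gains are classical \cite{SK}. The question thus concerns constraints that hold along every path. In that form Pinsker proved the bound for the Gaussian channel \cite{Pin}. For general DMCs we know of no earlier proof or counterexample. (We recall the constrained bound being proposed already in \cite[\S41]{Aug}, but have not rechecked this attribution.)

We answer the question negatively, and show that the bound fails by an arbitrarily large factor. We also identify its replacement. The sphere packing exponent is a supremum over a number $\rho$ and an input distribution $P$. With feedback, $\rho$ becomes a martingale and $P$ an adapted process. The resulting formula has the same operational meaning that the sphere packing exponent has without feedback, and it reduces to that exponent when the constraint is vacuous.

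Several ingredients come from earlier work. Auxiliary channels in feedback converses are due to Haroutunian \cite{Har}. The use of subblocks with a small family of reference laws is due to Augustin \cite{Aug}. Our tracking argument is the control with a guide of Krasovskii and Subbotin \cite{KS}, with the distance estimate of Blackwell \cite{Bla}. Optimization over martingales is familiar from games with incomplete information \cite{AM,CR}. On the coding side, the closest idea is timid/bold coding \cite{WSA,MW}, in which the encoder changes its input distribution according to its luck so far. It was used there to improve second order coding rates. Here a related mechanism changes the exponent itself.

In \S\ref{sec2} we give the form of the RRB that is needed and describe the model. The martingale formula, and the cases in which it equals the sphere packing exponent, are stated in \S\ref{sec3}. The counterexample is constructed in \S\ref{sec4}, and \S\ref{sec5} records what remains open. The results of \S\ref{sec3} are proved in the appendix.

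\section{Robust R\'enyi bounds and feedback codes}\label{sec2}

The change of measure inequality appears in \S\ref{sec21}. The coding problem and its classical exponents are described in \S\ref{sec22}.

\subsection{R\'enyi divergence}\label{sec21}

Logarithms are natural, and $\cP(\Y)$ is the set of distributions on a finite set $\Y$. For $v,w\in\cP(\Y)$ and positive $\alpha\ne1$, let
\[
D_\alpha(v\|w)=\frac1{\alpha-1}\log\sum_y v(y)^\alpha w(y)^{1-\alpha},
\]
with the value $+\infty$ if $\alpha>1$ and $v\not\ll w$. In the notation of \cite{ABDW} this is $\alpha R_\alpha$. Relative entropy is denoted by $D(v\|w)$.

We use the following standard facts \cite{vEH}. The divergence $D_\alpha$ is nondecreasing in $\alpha$ and tends to $D$ as $\alpha\to1$. It is convex in its second argument and obeys the data processing inequality. Moreover, for $\rho>0$,
\begin{equation}\label{var}
\min_v\big[D(v\|w)+\rho D(v\|Q)\big]=\rho D_{1/(1+\rho)}(w\|Q).
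\end{equation}

The next lemma combines the RRB with the factorization used to prove \cite[Theorem 3.1(i)]{ABDW}. We state it in discrete time, and impose the budget only on the event of interest.

\begin{lemma}\label{rrb}
Let $\mu,\nu$ be laws on $\Y^n$ with transition kernels $\mu_t(\cdot|y^{t-1})$ and $\nu_t(\cdot|y^{t-1})$. Let $\alpha>1$, $d<\infty$ and $A\subset\Y^n$. Suppose that
\[
\sum_{t=1}^nD_\alpha\big(\nu_t(\cdot|y^{t-1})\,\|\,\mu_t(\cdot|y^{t-1})\big)\le d
\]
for every $y^n\in A$ with $\nu(y^n)>0$. Then $\nu(A)\le\big(e^d\mu(A)\big)^{(\alpha-1)/\alpha}$.
\end{lemma}

\begin{proof}
Remove the $\nu$-null points from $A$, so that $\mu>0$ on $A$. At a history where $D_\alpha(\nu_t\|\mu_t)$ is finite,
\[
\kappa_t=\nu_t^\alpha\mu_t^{1-\alpha}e^{-(\alpha-1)D_\alpha(\nu_t\|\mu_t)}
\]
is a distribution on $\Y$. Define $\kappa_t$ arbitrarily at other histories, and let $\kappa$ be the resulting law on $\Y^n$. On $A$ we have $\nu^\alpha\mu^{1-\alpha}\le e^{(\alpha-1)d}\kappa$. By H\"older's inequality,
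\[
\nu(A)\le\Big(\sum_A\nu^\alpha\mu^{1-\alpha}\Big)^{1/\alpha}\mu(A)^{(\alpha-1)/\alpha}
\le\big(e^d\mu(A)\big)^{(\alpha-1)/\alpha}.\qedhere
\]
\end{proof}

\subsection{Channel model and performance measure}\label{sec22}

A DMC is a stochastic matrix $W=(W_x)_{x\in\X}$ from a finite set $\X$ to a finite set $\Y$. Fix a cost function $c:\X\to[0,\infty)$ and a budget $\Gamma>0$. As usual, costs are normalized so that $c(x_0)=0$ for some letter $x_0$. Write $c(P)=\sum_xP(x)c(x)$.

A feedback code of length $n$ with $M$ messages and list size $L$ consists of encoding maps $x_t(m,y^{t-1})$ and a decoder that assigns to $y^n$ a set $\mathcal L(y^n)$ of at most $L$ messages. Ordinary decoding is the case $L=1$. Given message $m$, the output has law
\[
\mu_m(y^n)=\prod_{t=1}^nW_{x_t(m,y^{t-1})}(y_t).
\]
The cost constraint is
\begin{equation}\label{cost}
\sum_{t=1}^nc\big(x_t(m,y^{t-1})\big)\le n\Gamma\qquad\text{whenever }\mu_m(y^n)>0.
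\end{equation}
Let $p(n,M,L)$ be the least value of $M^{-1}\sum_m\mu_m(m\notin\mathcal L)$ over such codes, and put
\[
e_n(R,L)=-\frac1n\log p\big(n,\lceil e^{nR}\rceil,L\big).
\]
The limit of $e_n(R,1)$, when it exists, is the \emph{reliability function} with feedback.

Let $\cV$ be the compact convex set of channels $V$ with $V_x\ll W_x$ for all $x$. Set
\[
D(V\|W|P)=\sum_xP(x)D(V_x\|W_x),\qquad I(P,V)=\min_{Q\in\cP(\Y)}\sum_xP(x)D(V_x\|Q).
\]
Both functions are continuous on $\cP(\X)\times\cV$ and convex in $V$. The capacity is $C=\max\{I(P,W):c(P)\le\Gamma\}$. For $\rho\ge0$ define
\begin{equation}\label{E0}
E_0(\rho,P)=\min_{V\in\cV}\big[D(V\|W|P)+\rho I(P,V)\big].
\end{equation}
By \eqref{var}, for $\rho>0$,
\begin{equation}\label{E0b}
E_0(\rho,P)=\rho\min_Q\sum_xP(x)D_{1/(1+\rho)}(W_x\|Q).
\end{equation}
Thus $E_0$ is continuous, concave in each argument separately, and satisfies $0\le E_0(\rho,P)\le\rho I(P,W)$. The \emph{sphere packing exponent} is
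\begin{equation}\label{sp}
\Esp(R)=\sup_{\rho\ge0}\ \max_{P:\,c(P)\le\Gamma}\big[E_0(\rho,P)-\rho R\big].
\end{equation}
It is positive exactly when $R<C$.

We say that $R$ is \emph{above the critical rate} if the supremum in \eqref{sp} is unchanged when restricted to $\rho\le1$. At such a rate, provided $\Esp$ is continuous there, the reliability function without feedback equals $\Esp(R)$ \cite[Chapter 10]{CK}.

\section{Results on error exponents}\label{sec3}

The general formula is given in \S\ref{sec31}, and conditions under which it reduces to \eqref{sp} are given in \S\ref{sec32}. The proofs are in Appendix \ref{a1} and \ref{a2}.

\subsection{A martingale formula}\label{sec31}

A \emph{plan} with budget $\Gamma$ consists of an integer $N$, a finite probability space with a filtration $\cF_1\subset\dots\subset\cF_N$, a nonnegative martingale $\rho_1,\dots,\rho_N$, and an adapted sequence $P_1,\dots,P_N$ in $\cP(\X)$ such that
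\[
\frac1N\sum_{j=1}^Nc(P_j)\le\Gamma\qquad\text{almost surely}.
\]
Define
\begin{equation}\label{main}
\cE(R)=\cE(R,\Gamma)=\sup_{\text{plans}}\ \frac1N\sum_{j=1}^N\EE\big[E_0(\rho_j,P_j)-\rho_jR\big].
\end{equation}
The expression being maximized is the \emph{value} of the plan. Let $\cE_L(R)$ be the supremum over plans with $\rho_j\le L$ for all $j$. Then $\cE_L\uparrow\cE$ as $L\to\infty$, and deterministic plans with $N=1$ show that $\cE\ge\Esp$. The function $\cE$ is convex and nonincreasing, with values in $[0,\infty]$. It is therefore continuous at every $R>0$ with at most one exception.

\begin{theorem}\label{th1}
For every $W$, $c$, $\Gamma$ and $R>0$ the following hold.
\begin{enumerate}
\item[(i)] For every integer $L\ge1$, $\ \liminf_ne_n(R,L)\ge\cE_L(R)$.
\item[(ii)] If $\log L_n=o(n)$, then $\limsup_ne_n(R,L_n)\le\lim_{r\uparrow R}\cE(r)$.
\item[(iii)] Let $\cE$ be continuous at $R$. If $L_n\to\infty$ and $\log L_n=o(n)$, then
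\[
\lim_ne_n(R,L_n)=\cE(R).
\]
If two rows of $W$ have disjoint supports, then also $\lim_ne_n(R,1)=\cE(R)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem1}
The martingale property is often used in the form
\begin{equation}\label{mart}
\EE\sum_j\rho_j\xi_j=\EE\Big[\rho_N\sum_j\xi_j\Big]\qquad\text{for adapted }(\xi_j).
\end{equation}
For instance, take $\xi_j=I(P_j,W)-R$. Concavity of mutual information gives $\sum_j\xi_j\le N(C-R)$, so $\cE(R)=0$ for $R\ge C$. Hence $\cE$ and $\Esp$ are positive at the same rates.
\end{remark}

\begin{remark}\label{rem2}
For ordinary decoding on a general channel, the bounds $\cE_1$ and $\cE$ play the roles of the random coding and sphere packing exponents. They differ by at most a shift of the rate equal to the exponent. To see this, take a plan with value $J\in(0,R)$ at rate $R$. Change the measure by the density $(1+\rho_N)/(1+\EE\rho_N)$. Then $\rho_j'=\rho_j/(1+\rho_j)$ is a martingale with values in $[0,1]$, and concavity gives $(1+\rho_j)E_0(\rho_j',P_j)\ge E_0(\rho_j,P_j)$. The new plan has value at least $J$ at rate $R-J$, so $\cE_1(R-J)\ge J$.
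\end{remark}

\subsection{Cases in which the sphere packing bound is valid}\label{sec32}

For $\gamma\ge0$ let $\bar E_0(\rho,\gamma)=\max\{E_0(\rho,P):c(P)\le\gamma\}$.

\begin{theorem}\label{th2}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma\ge\max_xc(x)$, or if $\rho\mapsto\bar E_0(\rho,\gamma)$ is concave for every $\gamma\ge0$, then $\cE=\Esp$.
\item[(ii)] Suppose that $|\X|\ge2$, and that $W$ has positive entries and linearly independent rows. Then for every $c$ and $\Gamma$ there is $R_0<C$ such that
\[
\lim_ne_n(R,1)=\cE(R)=\Esp(R),\qquad R_0<R<C.
\]
\end{enumerate}
\end{theorem}

The first case of (i), together with Theorem \ref{th1}(ii), recovers the known unconstrained bound \cite{Aug,Nak1,Nak2}.

\begin{example}
Consider a binary symmetric channel with $c(x)=x$, so that at most a fraction $\Gamma$ of the inputs are ones. The function $E_0(\rho,P)$ is concave in $P(1)$ and symmetric about $1/2$. The maximum defining $\bar E_0(\rho,\gamma)$ is thus attained at $P(1)=\min(\gamma,1/2)$ for every $\rho$. It follows that $\bar E_0(\cdot,\gamma)$ is concave, and the sphere packing bound holds with feedback.
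\end{example}

\section{Failure of the sphere packing bound}\label{sec4}

We now show that, in general, no constant multiple of $\Esp$ bounds the exponent.

\begin{theorem}\label{th3}
For every $\kappa<\infty$ there exist a DMC with positive entries, a cost function, a budget, and a rate $R$ above the critical rate, such that $\Esp$ is finite, positive and continuous at $R$, and
\[
\liminf_ne_n(R,1)\ge\cE_1(R)>\kappa\,\Esp(R).
\]
\end{theorem}

The channel is described in \S\ref{sec41} and the theorem is proved in \S\ref{sec42}.

\subsection{The channel}\label{sec41}

Fix an integer $K\ge2$. The input alphabet is a disjoint union of $2K$ classes, namely bold classes $\sB_1,\dots,\sB_K$ and safe classes $\sS_1,\dots,\sS_K$. Each class $z$ has an excess cost $\delta(z)$ and an excess information $g(z)$, given by
\begin{align*}
\delta(\sB_i)&=2^i,& g(\sB_i)&=(i+1)2^i,\\
\delta(\sS_i)&=-\frac1{2K-i}\sum_{l=1}^i2^l,& g(\sS_i)&=\frac1{2K-i}\Big(2^i-\sum_{l=1}^i(l+1)2^l\Big).
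\end{align*}
Consider the sequence $z_1,\dots,z_{2K}$ made of $\sB_1,\dots,\sB_i$ followed by $2K-i$ copies of $\sS_i$. The constants are chosen so that
\begin{equation}\label{balance}
\sum_{t=1}^{2K}\delta(z_t)=0,\qquad\sum_{t=1}^{2K}g(z_t)=2^i.
\end{equation}

Let $A\ge2+\max_z|g(z)|$ be an integer and put $\ell=\log(2K+1)$. Let $\Lambda>K\ell$ be an integer multiple of $(2K)!\log2$. Set
\[
R=\Lambda A,\qquad\Gamma=-\min_z\delta(z),\qquad k(z)=\Lambda\big(A+g(z)\big).
\]
Class $z$ contains $e^{k(z)}$ letters, which is an integer, and each of them costs $\Gamma+\delta(z)$. The outputs are the input letters together with an erasure symbol. A safe letter is always received correctly. A letter of $\sB_i$ is erased with probability $\exp(-2^{-i}k(\sB_i))$, and is otherwise received correctly.

The following informal picture explains the construction. Erasing one nat sent through $\sB_i$ has probability about $\exp(-2^{-i})$. An encoder with feedback tries $\sB_1,\sB_2,\dots$ in turn. It stops when the information lost so far is within the surplus in \eqref{balance}, and then finishes safely. At each attempt the surplus doubles while the price of an erased nat halves. An error thus requires $K$ failures of comparable rarity. Without feedback, a code that relies on several bold classes is defeated by erasures in the least reliable of them alone.

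\subsection{Estimates of the two exponents}\label{sec42}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Upper bound on $\Esp$.} Let $Q$ give mass $1/(2K+1)$ to the erasure symbol and to each class, uniformly within classes. In \eqref{E0}, bound $I(P,V)$ by $\sum_xP(x)D(V_x\|Q)$. Take $V_x$ to be either $W_x$ or, for a bold letter, the point mass at the erasure symbol. With $\pi(\sB_i)=2^{-i}$ and $\pi(\sS_i)=\infty$, this gives
\begin{equation}\label{ub}
E_0(\rho,P)-\rho R\le\rho\ell+\Lambda\sum_zP(z)u_\rho(z),\qquad
u_\rho(z)=\min\{\rho,\pi(z)\}\big(A+g(z)\big)-\rho A.
\end{equation}
We always have $u_\rho(z)\le\rho g(z)$. If $\pi(z)\le\rho/2$, then $u_\rho(z)\le\rho(g(z)-A)/2\le-\rho$.

Let $\rho\ge1$. Every bold class has $\pi\le\rho/2$, and $g(\sS_i)\le-i2^i/(2K-i)\le-1/K$. Hence
\begin{equation}\label{large}
E_0(\rho,P)-\rho R\le\rho(\ell-\Lambda/K)<0,\qquad\rho\ge1.
\end{equation}
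So $R$ is above the critical rate. Also $\Esp$ is finite near $R$, and by convexity it is continuous there.

Now let $\rho<1$, and let $j$ be the largest index in $\{1,\dots,K\}$ with $\rho\le2^{1-j}$. The constraint $c(P)\le\Gamma$ reads $\sum_zP(z)\delta(z)\le0$. Therefore
\[
\sum_zP(z)u_\rho(z)\le\max_z\big[u_\rho(z)-\rho(j+1)\delta(z)\big].
\]
For $z=\sB_i$ with $i\le j$, the bracket is at most $\rho(i-j)2^i\le0$. For $z=\sB_i$ with $i>j$, we have $\rho>2^{-j}\ge2\pi(z)$, so the bracket is negative. For $z=\sS_i$ it equals
\[
\frac{\rho}{2K-i}\Big(2^i+\sum_{l=1}^i(j-l)2^l\Big).
\]
The positive terms of the sum add up to at most $2^{j+1}$. If $i\le j$ then $2^i\le2^j$. If $i>j$, the term $l=i$ is at most $-2^i$. In both cases the display is at most $3\rho2^j/K\le6/K$. With \eqref{ub} and \eqref{large}, this proves
\begin{equation}\label{spub}
\Esp(R)\le\ell+6\Lambda/K.
\end{equation}

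\emph{Lower bound on $\cE_1$.} Applying Jensen's and H\"older's inequalities in \eqref{E0b} gives
\[
E_0(\rho,P)\ge-\log\sum_y\Big(\sum_xP(x)W_x(y)^{1/(1+\rho)}\Big)^{1+\rho}.
\]
If $P$ is uniform on a class $z$ with erasure probability $\eta$, the right side is $-\log(\eta+(1-\eta)e^{-\rho k(z)})$. Thus
\begin{equation}\label{lb}
E_0(\rho,P)-\rho R\ge\Lambda\rho g(z)-\log2
\end{equation}
whenever $z$ is safe, or $z=\sB_i$ and $\rho=2^{-i}$.

We define a plan with $N=2K$. Let $T$ take values in $\{1,\dots,K,\infty\}$, with
\[
\PP(T\ge i)=\frac1{2(1-2^{-i})}\quad(1\le i\le K),\qquad\PP(T=\infty)=\frac12.
\]
Then $\PP(T=i)\ge2^{-i-2}$ for $1\le i\le K$. Let $\cF_t$ be generated by the events $\{T=i\}$, $i<t$, and let $\rho_t=\PP(T<\infty\,|\,\cF_t)$. This is a martingale with values in $[0,1]$.

Put $T'=\min(T,K)$. For $t\le T'$ we have $\rho_t=2^{-t}$, and we take $z_t=\sB_t$. For $t>T'$ we have $\rho_t=1_{\{T<\infty\}}$, and we take $z_t=\sS_{T'}$. Let $P_t$ be uniform on $z_t$. This sequence is adapted, and it meets the budget by \eqref{balance}. By \eqref{lb}, \eqref{mart} and \eqref{balance}, the value of the plan is at least
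\begin{equation}\label{fblb}
\frac{\Lambda}{2K}\,\EE\big[2^T1_{\{T<\infty\}}\big]-\log2\ \ge\ \frac\Lambda8-\log2.
\end{equation}
We may assume $\kappa\ge1$. Take $K>48\kappa$ and then $\Lambda$ large. The right side of \eqref{fblb} then exceeds $\kappa$ times the right side of \eqref{spub}.

\emph{Positive entries.} Follow $W$ by the channel that, with a small probability, replaces the output by a uniformly distributed one. By \eqref{E0b} and data processing, $E_0$ does not increase, so \eqref{large} and \eqref{spub} persist. The minimum in \eqref{E0} may be taken over all stochastic matrices $V$, and the objective is jointly lower semicontinuous in $(V,W)$. Hence $E_0(\rho,P)$ is lower semicontinuous in $W$, and so is the value of our plan. The inequality $\cE_1(R)>\kappa\Esp(R)$ therefore holds for a small enough perturbation.

Finally, $\Esp(R)>0$ by Remark \ref{rem1}, and $\liminf_ne_n(R,1)\ge\cE_1(R)$ by Theorem \ref{th1}(i).
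\end{proof}

\section{Concluding remarks}\label{sec5}

Formula \eqref{main} shows why a constraint matters. Without one, each term is separately bounded by $\Esp(R)$, and randomizing $\rho$ gains nothing. With one, the steps share a budget, and the encoder can decide how to spend the remainder after seeing the noise.

The list decoding exponent is determined here for all channels. For ordinary decoding, the exponent is determined when two inputs cannot be confused, and wherever the bounds $\cE_1$ and $\cE$ meet, as in Theorem \ref{th2}(ii). In the remaining cases we prove only these two bounds. The alphabets in \S\ref{sec4} are large, and we have not found the smallest ones on which the sphere packing bound fails.

\appendix
\section{Appendix}

\subsection{Proofs of results from \S\ref{sec31}}\label{a1}

The converse requires an auxiliary channel that is chosen causally and obeys two divergence budgets along every path. We build it in two steps. In the first, the input distribution of each block is announced before the channel is chosen.

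\begin{lemma}\label{lem1}
Fix $r,\gamma>0$ with $E=\cE(r,\gamma)<\infty$, an integer $N$ and a finite set $\cA\subset\cP(\X)$. There are maps $V_j:\cA^j\to\cV$, $1\le j\le N$, with the following property. For every $(P_1,\dots,P_N)\in\cA^N$ with $\sum_jc(P_j)\le N\gamma$, the channels $V_j=V_j(P_1,\dots,P_j)$ satisfy
\[
\sum_jD(V_j\|W|P_j)\le NE,\qquad\sum_jI(P_j,V_j)\le Nr.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of sequences in $\cA^N$ that meet the budget. We may assume it is nonempty. The collections $\sigma=(V_j)$ of maps form a compact convex set. For $\omega\in\Omega$, the functions
\[
f_\omega(\sigma)=\sum_jD(V_j\|W|P_j)-NE,\qquad g_\omega(\sigma)=\sum_jI(P_j,V_j)-Nr
\]
are continuous and convex.

If the lemma fails, then $\min_\sigma\max_\omega\max(f_\omega,g_\omega)>0$. The minimax theorem gives weights $a_\omega,b_\omega\ge0$ with
\begin{equation}\label{sep}
\min_\sigma\sum_\omega\big[a_\omega f_\omega(\sigma)+b_\omega g_\omega(\sigma)\big]>0.
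\end{equation}
The $f_\omega$ are bounded, so we may increase the $a_\omega$ slightly to make them positive. After rescaling all the weights, $a$ is a probability on $\Omega$.

Let $\cF_j$ be generated by $P_1,\dots,P_j$, and set $\rho_j=\EE[b/a\,|\,\cF_j]$. This is a plan with budget $\gamma$. By \eqref{mart}, the sum in \eqref{sep} equals
\[
\sum_j\EE\big[D(V_j\|W|P_j)+\rho_jI(P_j,V_j)-\rho_jr\big]-NE.
\]
The channel $V_j$ can be chosen separately on each atom of $\cF_j$. Thus \eqref{sep} says that the value of the plan exceeds $E$, contrary to the definition of $E$.
\end{proof}

In the second step the inputs arrive one letter at a time, with no announcement.

\begin{lemma}\label{lem2}
Fix $r,\eps>0$ with $E=\cE(r,\Gamma+4\eps)<\infty$. There are an integer $N$ and a finite set $\cQ$ of strictly positive distributions on $\Y$ with the following property. For every $n=Nb$, $b\in\mathbb N$, there is a rule that assigns to $x^n\in\X^n$ distributions $v_t\ll W_{x_t}$ and $Q_t\in\cQ$, such that
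\begin{enumerate}
\item[(a)] $v_t$ and $Q_t$ depend only on $x^t$;
\item[(b)] $Q_t$ is constant on each of the $N$ consecutive blocks of length $b$;
\item[(c)] if $\sum_tc(x_t)\le n\Gamma$, then
\[
\sum_tD(v_t\|W_{x_t})\le n(E+4\eps),\qquad\sum_tD(v_t\|Q_t)\le n(r+4\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\in\cV$, $v\ll W_x$ and strictly positive $Q$, define the vectors
\[
F(P,V)=\big(D(V\|W|P),\,I(P,V),\,c(P)\big),\qquad
f(x,v,Q)=\big(D(v\|W_x),\,D(v\|Q),\,c(x)\big).
\]
By uniform continuity, there is a finite set $\cA$ such that each $P$ has some $P'\in\cA$ with $\sup_V|F(P,V)-F(P',V)|\le\eps$. By compactness, there is a finite set $\cQ$ of strictly positive distributions such that each $Q\in\cP(\Y)$ satisfies $Q\le e^\eps Q'$ for some $Q'\in\cQ$.

Fix $h\in[0,\infty)^2\times\mathbb R$ and put $\phi_x(Q)=\min_v\langle h,f(x,v,Q)\rangle$. Since relative entropy is jointly convex, $\phi_x$ is convex. The minimax theorem gives
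\[
\inf_Q\max_x\phi_x(Q)=\max_P\inf_Q\sum_xP(x)\phi_x(Q)=\max_P\min_V\langle h,F(P,V)\rangle.
\]
Choose $Q$ within $\eps|h|$ of the infimum on the left, and replace it by an element of $\cQ$. Replace a maximizer on the right by an element of $\cA$. Each replacement loses at most $\eps|h|$. We obtain $Q(h)\in\cQ$, $P(h)\in\cA$ and $v_x(h)\ll W_x$ such that
\begin{equation}\label{aim}
\big\langle h,\ f(x,v_x(h),Q(h))-F(P(h),V)\big\rangle\le3\eps|h|\qquad\text{for all }x\in\X,\ V\in\cV.
\end{equation}
Let $B<\infty$ bound $|f(x,v,Q)-F(P,V)|$ over all arguments with $Q\in\cQ$. Choose $N\ge B^2/\eps^2$, and take the maps $V_j$ of Lemma \ref{lem1} with $\gamma=\Gamma+4\eps$.

The rule tracks a discrepancy $d_j\in\mathbb R^3$, starting from $d_0=0$. Let $h_j$ be obtained from $d_j$ by replacing its first two coordinates by their positive parts. Then $d_j-h_j$ is the point nearest to $d_j$ in the cone $(-\infty,0]^2\times\{0\}$. During block $j$, use
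\[
Q_t=Q(h_{j-1}),\qquad v_t=v_{x_t}(h_{j-1}).
\]
Put $P_j=P(h_{j-1})$ and $V_j=V_j(P_1,\dots,P_j)$. At the end of the block set $d_j=d_{j-1}+\Delta_j$, where
\[
\Delta_j=\frac1b\sum_{t\in\text{block }j}f(x_t,v_t,Q_t)-F(P_j,V_j).
\]
Properties (a) and (b) are immediate.

Since $|h_j|$ is the distance from $d_j$ to the cone, \eqref{aim} gives
\[
|h_j|^2\le|h_{j-1}+\Delta_j|^2\le|h_{j-1}|^2+6\eps|h_{j-1}|+B^2\le(|h_{j-1}|+3\eps)^2+B^2.
\]
By induction $|h_j|\le3\eps j+B\sqrt j$, so $|h_N|\le4\eps N$. Suppose that $\sum_tc(x_t)\le n\Gamma$. The third coordinate of $h_N$ shows that $\sum_jc(P_j)\le N(\Gamma+4\eps)$, so the conclusion of Lemma \ref{lem1} applies to $(P_j,V_j)$. The first two coordinates of $h_N$ then give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Fix a plan with $\rho_j\le L$ and value $J$, and discard its null atoms. Let $b=\lfloor n/N\rfloor$. The code uses $N$ blocks of length $b$ and sends $x_0$ in the remaining positions. For $x\ne x_0$, round $P_j(x)$ down to a multiple of $1/b$, and give the remaining mass to $x_0$. Costs do not increase, and the value $J_b$ of the rounded plan tends to $J$. From now on $P_j$ denotes the rounded distribution.

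The atoms of $\cF_1,\dots,\cF_N$ form a tree. For a node $\omega$ of level $j$, write $\rho_\omega$ and $P_\omega$ for the values of $\rho_j$ and $P_j$ on $\omega$, and put
\[
U_\omega=\EE\Big[\sum_{i\ge j}\big(E_0(\rho_i,P_i)-\rho_iR\big)\,\Big|\,\omega\Big].
\]
For each message $m$ and node $\omega$, draw independently a word $X(m,\omega)\in\X^b$, uniformly among those of type $P_\omega$.

\emph{Encoding.} The encoder follows a path $\omega_1,\dots,\omega_N$ in the tree and sends $X(m,\omega_j)$ in block $j$. Through feedback it learns the conditional type $V_j$ of the output of that block. Set
\[
D_j=D(V_j\|W|P_{\omega_j}),\qquad I_j=I(P_{\omega_j},V_j),\qquad Z_j=\sum_{i\le j}(I_i-R),\qquad Z_0=0.
\]
The node $\omega_j$ is chosen to maximize $\rho_\omega Z_{j-1}+U_\omega$ among the children of $\omega_{j-1}$, or among all nodes of level 1 if $j=1$. Ties are broken by a fixed order.

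A maximum is at least a conditional mean. The martingale property and \eqref{E0} therefore give, for $j<N$,
\begin{align*}
D_j+\rho_{\omega_{j+1}}Z_j+U_{\omega_{j+1}}
&\ge D_j+\rho_{\omega_j}Z_j+U_{\omega_j}-E_0(\rho_{\omega_j},P_{\omega_j})+\rho_{\omega_j}R\\
&\ge\rho_{\omega_j}Z_{j-1}+U_{\omega_j}.
\end{align*}
In the same way, $D_N+\rho_{\omega_N}Z_N\ge\rho_{\omega_N}Z_{N-1}+U_{\omega_N}$ and $U_{\omega_1}\ge NJ_b$. Summing, and using $0\le\rho_{\omega_N}\le L$, we find that for every realization of the noise
\begin{equation}\label{guar}
\sum_jD_j+LZ_N^+\ge NJ_b.
\end{equation}

\emph{Decoding.} For each message and each path of the tree, add the empirical mutual informations between the $N$ words and the corresponding output blocks. The score of a message is the largest such sum. The decoder lists $L$ messages with the highest scores. The true message has score at least $\sum_jI_j$.

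We use two standard estimates \cite[Chapter 2]{CK}. First, an input of type $P$ and length $b$ produces conditional type $V$ with probability at most $e^{-bD(V\|W|P)}$. Second, a uniformly random word of a given type has a prescribed joint type with a fixed output with probability at most $(b+1)^{|\X|}e^{-bI}$, where $I$ is the mutual information of that joint type. The number of paths is fixed, and the number of sequences of joint types is $n^{O(1)}$.

The words of the other messages are independent of the true words and of the output. Given the latter, each other message reaches the score $\sum_jI_j$ with probability at most $n^{O(1)}e^{-b\sum_jI_j}$, independently of the rest. An error requires $L$ of them to do so. Since $M=O(e^{NbR})$, the conditional error probability is at most
\[
\min\Big\{1,\ \big(Mn^{O(1)}e^{-b\sum_jI_j}\big)^L\Big\}\le n^{O(1)}e^{-bLZ_N^+}.
\]
A sequence $(V_1,\dots,V_N)$ determines the encoder's path and has probability at most $e^{-b\sum_jD_j}$. By \eqref{guar}, the error probability averaged over the codebook is at most $n^{O(1)}e^{-bNJ_b}$. Some codebook does at least as well, and every codebook satisfies \eqref{cost}. This proves (i).

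(ii) Fix $0<r<R$. We may assume that $\cE(r,\Gamma)<\infty$. Let $\theta=1+4\eps/\Gamma$, with $\eps>0$ so small that $\theta r+6\eps<R$. Given a plan with budget $\theta\Gamma$, replace $P_j$ by $\theta^{-1}P_j+(1-\theta^{-1})\delta_{x_0}$. The new plan has budget $\Gamma$. Since $E_0$ is nonnegative and concave in $P$, it follows that
\[
E:=\cE(\theta r,\Gamma+4\eps)\le\theta\,\cE(r,\Gamma).
\]
Apply Lemma \ref{lem2} with $\theta r$ in place of $r$. By Dini's theorem there is $\alpha>1$ such that
\[
D_\alpha(v\|w)\le D(v\|w)+\eps\qquad\text{for all }w\in\cQ\cup\{W_x:x\in\X\}\text{ and }v\ll w.
\]
Put $\beta=(\alpha-1)/\alpha$.

Consider any code with the given number $M$ of messages and list size $L$, and let $p$ be its error probability. Append fewer than $N$ copies of $x_0$ so that its length, still denoted by $n$, is a multiple of $N$. For large $n$ we have $M/L\ge e^{n(\theta r+6\eps)}$.

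For each message $m$, feed the inputs $x_t(m,y^{t-1})$ to the rule of Lemma \ref{lem2}. By (a), $v_t$ is a function of $y^{t-1}$. The $v_t$ are thus the transition kernels of a law $\nu_m$ on $\Y^n$. Since $\nu_m\ll\mu_m$, the constraint \eqref{cost} holds on the support of $\nu_m$. On that support, (c) gives
\begin{equation}\label{budgets}
\sum_tD_\alpha(v_t\|Q_t)\le n(\theta r+5\eps),\qquad\sum_tD_\alpha(v_t\|W_{x_t})\le n(E+5\eps).
\end{equation}

We apply the RRB twice. For $q\in\cQ^N$, let $\mu^q$ be the product law with marginal $q_j$ throughout block $j$. This reference law does not depend on the message, so $\sum_m\mu^q(m\in\mathcal L)\le L$. Let $A_{m,q}$ be the set of outputs for which $m\in\mathcal L$ and the rule, run for message $m$, selects $q$. Lemma \ref{rrb} and the first budget in \eqref{budgets} give
\[
\nu_m(A_{m,q})\le\big(e^{n(\theta r+5\eps)}\mu^q(m\in\mathcal L)\big)^\beta.
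\]
Sum over $q$, average over $m$ and use Jensen's inequality. For large $n$,
\[
\frac1M\sum_m\nu_m(m\in\mathcal L)\le|\cQ|^N\Big(\frac{Le^{n(\theta r+5\eps)}}M\Big)^\beta\le|\cQ|^Ne^{-n\eps\beta}\le\frac12.
\]
Now compare $\nu_m$ with the true law $\mu_m$. Lemma \ref{rrb}, the second budget in \eqref{budgets} and Jensen's inequality give
\[
\frac12\le\frac1M\sum_m\nu_m(m\notin\mathcal L)\le\big(e^{n(E+5\eps)}p\big)^\beta.
\]
Hence $\limsup_ne_n(R,L_n)\le\theta\cE(r,\Gamma)+5\eps$. Let $\eps\downarrow0$ and then $r\uparrow R$.

(iii) The first assertion follows from (i), (ii) and $\cE_L\uparrow\cE$. For the second, fix $L$ and let $k=\lceil\log_2L\rceil$. Choose an integer $k'\ge k$ with $k'\Gamma\ge k\max_xc(x)$, and use a list code in the first $n-k'$ positions. The encoder knows the list through feedback. With $k$ uses of two inputs having disjoint supports, it sends the position of its message in the list without error. It fills the remaining positions with $x_0$. Thus $p(n,M,1)\le p(n-k',M,L)$.

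By (i), $\liminf_ne_n(R,1)\ge\cE_L(R')$ for every $R'>R$. The function $\cE_L$ is $L$-Lipschitz, so the same bound holds with $R'=R$. Let $L\to\infty$ and use (ii).
\end{proof}

\subsection{Proofs of results from \S\ref{sec32}}\label{a2}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) If $\Gamma\ge\max_xc(x)$, each term in \eqref{main} is at most $\Esp(R)$.

In the second case, note that $\bar E_0(\rho,\cdot)$ is concave because $E_0(\rho,\cdot)$ is. Given a plan, let
\[
\gamma_j=\frac{N\Gamma-\sum_{i<j}c(P_i)}{N-j+1}\ge0.
\]
We show by backward induction that
\[
\EE\Big[\sum_{i\ge j}E_0(\rho_i,P_i)\,\Big|\,\cF_j\Big]\le(N-j+1)\bar E_0(\rho_j,\gamma_j).
\]
For $j=N$ this holds because $c(P_N)\le\gamma_N$. For $j<N$, the variable $\gamma_{j+1}$ is $\cF_j$-measurable. The induction hypothesis and Jensen's inequality in $\rho$ bound the left side by
\[
\bar E_0(\rho_j,c(P_j))+(N-j)\bar E_0(\rho_j,\gamma_{j+1}).
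\]
Concavity in $\gamma$ completes the step. The case $j=1$ shows that the value of the plan is at most $\EE[\bar E_0(\rho_1,\Gamma)-\rho_1R]\le\Esp(R)$.

(ii) Write $E=\Esp(R)$. We show that every $R<C$ close enough to $C$ is above the critical rate and admits a number $\lambda\ge0$ with
\begin{equation}\label{lag}
E_0(\rho,P)-\rho R\le E+\lambda\rho\,(c(P)-\Gamma)\qquad\text{for all }\rho\ge0,\ P\in\cP(\X).
\end{equation}
This suffices. By \eqref{mart} with $\xi_j=c(P_j)-\Gamma$, every plan then has value at most $E$. So $\cE_1=\cE=\Esp<\infty$ on an interval $(R_0,C)$, and Theorem \ref{th1}(i) and (ii) apply.

\emph{Local concavity.} Put $I(P)=I(P,W)$. Its second derivative in a direction $\xi$ tangent to the simplex is $-\sum_y(\xi W)(y)^2/(PW)(y)$. By linear independence of the rows, this is negative for $\xi\ne0$. Let $P^*$ be the unique maximizer of $I$ subject to $c(P)\le\Gamma$. Then $I(P^*)=C>0$.

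Let $G(\rho,P)=E_0(\rho,P)/\rho$ and $G(0,P)=I(P)$. This function is nonincreasing in $\rho$. The function minimized in \eqref{E0b} is smooth in $(\rho,P,Q)$ near $(0,P^*,P^*W)$. It is convex in $Q$, and at that point it has a nondegenerate minimum in $Q$. By the implicit function theorem, $G$ is smooth near $(0,P^*)$, and
\[
\partial_\rho G(0,P^*)=-\frac12\sum_xP^*(x)\,\mathrm{Var}_{W_x}\Big(\log\frac{W_x}{P^*W}\Big)<0.
\]
The inequality is strict because $W$ is positive and some $x$ in the support of $P^*$ has $W_x\ne P^*W$.

Set $H(u,P)=G(1/u,P)$. For some $a>0$, all large $u$ and all $P$ near $P^*$,
\[
\partial_u^2H\le-au^{-3},\qquad\partial_u\nabla_PH=O(u^{-2}),\qquad\nabla_P^2H\le-a\,\mathrm{Id}.
\]
For large $u$ the Hessian of $H$ is therefore negative definite. So there are $u_0\ge1$, $a'>0$ and a compact convex neighborhood $U$ of $P^*$ in $\cP(\X)$ such that $H$ is concave on $\Omega=[u_0,\infty)\times U$, and
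\begin{equation}\label{gap}
H(u,P)\le I(P)-a'\qquad\text{for }u\le u_0,\ P\in U.
\end{equation}
Among distributions outside $U$ with $c(P)\le\Gamma$, the function $I$ is bounded away from $C$. Together with \eqref{gap}, this shows that for $R$ near $C$ only $\rho\le1/u_0$ matters in \eqref{sp}. Such $R$ are above the critical rate, and $E\le(C-R)/u_0$.

\emph{The multiplier.} By the definition of $E$, we have $H(u,P)-uE\le R$ whenever $c(P)\le\Gamma$. The set $U$ contains a point $P^\circ$ with $c(P^\circ)<\Gamma$. The Lagrange multiplier theorem for concave programs thus gives $\lambda\ge0$ such that
\begin{equation}\label{loc}
H(u,P)\le R+uE+\lambda(c(P)-\Gamma)
\end{equation}
on $\Omega$. Evaluating at $(u_0,P^\circ)$ shows that $\lambda$ stays bounded as $R\uparrow C$.

To obtain \eqref{lag} it remains to extend \eqref{loc} to all $u>0$ and all $P$. Suppose that this fails along rates $R_k\uparrow C$, at points $(u_k,P_k)\notin\Omega$. Pass to a subsequence along which $\lambda_k\to\bar\lambda$ and $P_k\to\bar P$, and put $\Psi(P)=I(P)-\bar\lambda(c(P)-\Gamma)$.

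In \eqref{loc} on $\Omega$, let $k\to\infty$ and then $u\to\infty$. This gives $\Psi\le C$ on $U$. Since $\Psi(P^*)\ge C$ and $\Psi$ is strictly concave, $P^*$ is its unique global maximizer, and $\Psi(P^*)=C$.

The failure of \eqref{loc} at $(u_k,P_k)$, together with $H\le I$, gives $\Psi(\bar P)\ge C$. Hence $\bar P=P^*$. For large $k$ we then have $P_k\in U$, and so $u_k<u_0$. Using \eqref{gap} in place of $H\le I$ now gives $\Psi(P^*)\ge C+a'$, a contradiction.
\end{proof}

\end{document}
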